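# One Auxiliary SQUID Is Necessary and Sufficient for Universal Adiabatic Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inductively coupled superconducting quantum interference devices (SQUIDs) compute by reshaping an energy landscape. Known logic protocols for a coupled pair dissipate far more than Landauer's bound, and it has been unclear how much of this excess the circuit imposes. We write the Langevin equations of an arbitrary junction–inductor network in closed form and use them to determine which gates coupled SQUIDs can perform adiabatically. We prove that (i) $N$ SQUIDs storing one bit each admit no adiabatic gate except the identity, whatever their couplings; (ii) with one auxiliary SQUID, every permutation of the $2^N$ memory states is an adiabatic gate; and (iii) the same $N+1$ SQUIDs evaluate every map from $N$ bits to $N$ bits, with mean work approaching Landauer's bound and exponentially small error at low temperature. The last result holds for the full inertial Langevin dynamics at any positive damping. We illustrate the construction with three-SQUID CNOT and NAND gates.

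## I. Introduction

A logic gate is a physical process. In a superconducting memory, each logical state is a minimum of a potential, and external fluxes move the minima. If every occupied minimum persists, slow driving costs almost nothing. If one vanishes and its contents fall into a lower well, the drop is lost as heat however slowly the circuit is driven. A designer therefore needs to know which operations a given circuit can perform without such a fall.

Pratt, Ray, and Crutchfield [1] developed a method for extracting a circuit's Langevin equations so that candidate computing devices could be assessed quickly. They applied it to two inductively coupled SQUIDs and proposed the resulting four-well landscape for 2-bit logic. Their analysis does not determine which gates the device supports, or at what cost.

We answer the adiabatic form of this question for any number of bits. With one SQUID per bit, no gate is possible. One more SQUID makes every reversible gate possible. Adding a slow thermal erasure then gives every Boolean map at the thermodynamic minimum of work.

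## II. Related Work

Reference [1] builds on circuit network theory [2] and irrotational coordinates [3]. It selects coordinates by guidelines inferred from examples, which require at least as many inductors as loops. More general formulations are now available [4–6]. Section III A combines loop analysis with a displacement by the linear response, as in Ref. [6]. It removes the restrictions of Ref. [1], but its ingredients are known. The new results begin in Sec. III C.

The closest work concerns the two-SQUID device itself. Reference [7] builds NAND from *controlled erasures*, which merge two memory states through a saddle-node bifurcation. Reference [8] accelerates this by using momentum. Its simulated protocols cost one to two orders of magnitude more than Landauer's bound. Those authors note that protecting the stored states precludes a pitchfork bifurcation in their protocol. We prove such an obstruction for every control path and every number of SQUIDs, and show how to remove it.

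Our elementary operation descends from Likharev's parametric quantron [9], in which a cell's barrier is lowered only while its neighbors determine its state. The reversible quantum flux parametron uses this principle with six cells for one three-bit gate [10]. We also borrow uncomputation from Bennett [11], and the use of a third level as workspace from quantum circuit design [12]. Our gates act in place and use one auxiliary cell for any $N$.

Quasistatic protocols are known to attain Landauer's bound when the energies or transition rates can be chosen freely [13–15]. In particular, Ref. [15] counts the hidden states that a master equation needs. A SQUID circuit offers only cosines and bilinear couplings, so those results do not decide what it can do. Indeed, our obstruction holds even when many unoccupied wells are available.

## III. Superconducting Circuit Analysis

We first derive the equations of motion. We then treat $N$ SQUIDs and $N+1$ SQUIDs in turn, and finally include thermal noise.

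### A. Equations of Motion for Any Network

Let the junction fluxes be $\phi$, with positive diagonal capacitance and conductance matrices $\mathbf C$ and $\mathbf G$. The inductance matrix $\mathbf L$ is positive definite and may depend on time. Fluxoid quantization reads $\Phi_{\rm x}=\mathbf R_J\phi+\mathbf R_L\phi_L$, where the loop matrix $(\mathbf R_J\ \mathbf R_L)$ has full row rank. In terms of loop currents $j$, the inductor fluxes are $\phi_L=\mathbf L\mathbf R_L^{\mathsf T}j$. Hence

$$
\mathbf C\ddot\phi+\mathbf G\dot\phi+I_c\sin(2\pi\phi/\Phi_0)=\mathbf R_J^{\mathsf T}j+\eta,
\qquad
\boldsymbol\Lambda j=\Phi_{\rm x}-\mathbf R_J\phi .
$$

Here $\boldsymbol\Lambda=\mathbf R_L\mathbf L\mathbf R_L^{\mathsf T}$, and $\eta$ is the Johnson noise of the shunts.

Let the columns of $\mathbf P$ be a basis of $\ker\boldsymbol\Lambda$. They describe the loops made only of junctions. The matrix $\mathbf A=\mathbf P^{\mathsf T}\mathbf R_J$ has full row rank. The second equation is solvable exactly when $\mathbf A\phi=\mathbf P^{\mathsf T}\Phi_{\rm x}$, and then $j=\boldsymbol\Lambda^+(\Phi_{\rm x}-\mathbf R_J\phi)+\mathbf P\zeta$, with $\boldsymbol\Lambda^+$ the pseudoinverse.

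By simultaneous diagonalization, choose a basis $\mathbf Q$ of $\ker\mathbf A$ with $\mathbf Q^{\mathsf T}\mathbf C\mathbf Q=\mathbf 1$ and $\boldsymbol\Gamma=\mathbf Q^{\mathsf T}\mathbf G\mathbf Q$ diagonal. Define

$$
a_0=\mathbf C^{-1}\mathbf A^{\mathsf T}(\mathbf A\mathbf C^{-1}\mathbf A^{\mathsf T})^{-1}\mathbf P^{\mathsf T}\Phi_{\rm x},
\qquad
a=a_0+\mathbf Qy,
$$

where $y$ solves $\ddot y+\boldsymbol\Gamma\dot y=-\mathbf Q^{\mathsf T}\mathbf G\dot a_0$. Then $a$ satisfies the constraint, and $\mathbf Q^{\mathsf T}(\mathbf C\ddot a+\mathbf G\dot a)=0$. Substituting $\phi=a+\mathbf Qq$ and multiplying by $\mathbf Q^{\mathsf T}$ eliminates $\zeta$ and gives the following.

**Result 1.** *Every such network obeys*

$$
\ddot q+\boldsymbol\Gamma\dot q=-\nabla_q\,\mathcal U(a+\mathbf Qq)+\mathbf Q^{\mathsf T}\eta ,
$$

$$
\mathcal U=\tfrac12(\Phi_{\rm x}-\mathbf R_J\phi)^{\mathsf T}\boldsymbol\Lambda^+(\Phi_{\rm x}-\mathbf R_J\phi)-\sum_iE_i\cos(2\pi\phi_i/\Phi_0).
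$$

*The mass, damping, and noise covariance are all diagonal.*

Here $E_i$ is the Josephson energy of junction $i$. If $\mathbf G\propto\mathbf C$, one can take $y=0$, which is the irrotational gauge.

### B. Coupled SQUIDs and Adiabatic Gates

Take $d$ copies of the SQUID in Ref. [1], with identical junctions, main inductance $L$, and negligible small-loop inductance $l$. This is the limit used for logic in Refs. [1,7]. Measure flux in units of $\Phi_0/2\pi$, energy in units of $(\Phi_0/2\pi)^2/L$, and time in units of $\sqrt{2C_JL}$. Result 1 becomes

$$
\ddot\varphi+\gamma\dot\varphi=-\nabla U+\sqrt{2\gamma T}\,\xi,
\qquad
U=\tfrac12(\varphi-x)^{\mathsf T}K(\varphi-x)-\sum_jb_j\cos\varphi_j . \tag{1}
$$

Here $\xi$ is unit white noise, $\gamma>0$, and $T$ is the thermal energy in these units. The small-loop flux $\vartheta_j\in[0,\pi]$ sets $b_j=\beta\cos(\vartheta_j/2)$, where $\beta=4\pi LI_c/\Phi_0>1$. The matrix $K^{-1}=\mathbf L/L$ has unit diagonal. The controls are the biases $x_j$, the fluxes $\vartheta_j$, and the mutual inductances, which may take any values that keep $\mathbf L$ positive definite.

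We say that SQUID $j$ has *label* $n_j$ when $\varphi_j$ lies in the *cell* $|\varphi_j-2\pi n_j|<\pi$. At *rest*, $K=\mathbf 1$ and every $b_j=\beta$. The data SQUIDs $j=1,\dots,N$ rest at $x_j=\pi$, so that their two lowest wells are degenerate and have labels 0 and 1. An auxiliary SQUID $j=0$, if present, rests at $x_0=0$ in its lowest well, with label 0. This defines $2^N$ memory minima.

An *adiabatic gate* is a continuous control path from rest to rest along which each memory minimum continues as a nondegenerate minimum and ends at a memory minimum. Nondegenerate minima cannot merge, so such a gate permutes $\{0,1\}^N$.

### C. Without an Auxiliary SQUID

**Result 2.** *Consider $N$ data SQUIDs and any continuous control path starting at rest. Suppose each memory state $n$ follows a continuous family $\varphi^n(s)$ of local minima, possibly degenerate. Then one of the following holds.*

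1. *No label ever changes.*
2. *Before any label changes, some SQUID $i$ is decoupled from all others, with $\varphi_i^n=\pi$ and $\partial_i^2U=0$ for every $n$. When $N=2$, the states that differ only in bit $i$ have then merged.*

*In particular, the only adiabatic gate is the identity.*

*Proof.* At a local minimum, $\partial_j^2U=K_{jj}+b_j\cos\varphi_j\ge0$. While $b_j>K_{jj}$, this quantity is negative at the cell boundaries, so label $j$ cannot change. If this inequality holds for all $j$ along the whole path, we have case 1.

Otherwise, consider the first instant at which $b_i=K_{ii}$ for some $i$. By continuity, $\varphi_j^n\in[-\pi,\pi]$ if $n_j=0$, and $\varphi_j^n\in[\pi,3\pi]$ if $n_j=1$. Stationarity in $\varphi_i$ reads

$$
g(\varphi_i)=(Kx)_i-\sum_{j\ne i}K_{ij}\varphi_j,
\qquad
g(\varphi)=K_{ii}(\varphi+\sin\varphi), \tag{2}
$$

and $g$ is strictly increasing.

Choose the state $n$ with $n_i=1$ and, for $j\neq i$, with $n_j=1$ exactly when $K_{ij}>0$. Let $\bar n$ be its bitwise complement. Then $\varphi_i^n\ge\pi\ge\varphi_i^{\bar n}$, and $K_{ij}(\varphi_j^n-\varphi_j^{\bar n})\ge0$ for each $j\neq i$. Subtracting Eq. (2) for the two states gives

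$$
0\le g(\varphi_i^n)-g(\varphi_i^{\bar n})=-\sum_{j\ne i}K_{ij}(\varphi_j^n-\varphi_j^{\bar n})\le0 .
$$

Thus $\varphi_i^n=\pi$, where $\partial_i^2U=0$.

A positive semidefinite matrix with a zero diagonal entry vanishes along that row. Hence $K_{ij}=0$ for all $j\ne i$. Equation (2) is now the same for every state, so all states have $\varphi_i=\pi$.

For $N=2$, the other coordinate is also decoupled. Within each closed cell, the set where its curvature is nonnegative is an interval, and on that interval $\partial_jU$ increases strictly. Each cell therefore holds at most one minimum, and the pairs merge. ∎

For the device of Ref. [1], continuously moving minima can therefore only preserve both bits in place or erase one bit unconditionally. Controlled erasure, NAND, CNOT, and SWAP all require some state to leave its minimum.

The obstruction survives two common nonidealities.

*Unequal junctions.* These replace $\cos\varphi_j$ by $\cos(\varphi_j-\alpha_j)$. The phase $\alpha_j$ is continuous while the amplitude exceeds $K_{jj}$, and shifting $\varphi_j$ removes it. A net winding of $\alpha_j$ shifts all labels of SQUID $j$ equally, so it cannot map $\{0,1\}$ to itself.

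*Small nonzero $l$.* For symmetric SQUIDs, $U$ is then strictly convex in each small-loop coordinate. Minimizing over that coordinate replaces $-b_j\cos\varphi_j$ by an even periodic function $V_j$, which differs from it by $O(l)$ through four derivatives. Since $K_{jj}$ is bounded below, $K_{jj}+V_j''(\pi)\le0$ forces $b_j$ to be bounded away from zero. For small $l$, $V_j''$ then decreases strictly from $0$ to $\pi$. The proof applies with $K_{jj}+V_j''(\pi)<0$ in place of $b_j>K_{jj}$.

### D. With One Auxiliary SQUID

**Result 3.** *For each $N\ge2$ and all sufficiently large $\beta$, every permutation of $\{0,1\}^N$ is an adiabatic gate of $N+1$ SQUIDs. Between the elementary moves of the construction, only the labels 0, 1, and 2 occur.*

We build the gate in three stages.

#### 1. Rewriting one label

A *rule* for SQUID $i$ is an affine function

$$
\rho(n)=c+\sum_{j\ne i}w_jn_j
$$

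with Euclidean norm $|w|<1$. It *fits* a set of label vectors if $|\rho(n)-n_i|<1/2$ for each of them.

**Move lemma.** *Suppose $\rho$ fits a finite set of label vectors, and $\rho'$ fits the set obtained by changing their $i$th entries from $n_i$ to $n_i'$. For large $\beta$, one control path from rest to rest carries every $n$ to its $n'$ through nondegenerate minima.*

We call this path the move $n_i:\rho\to\rho'$.

*Proof.* Set $\mathbf L_{ij}/L=w_j$ and switch off all other couplings. This matrix is positive definite because $|w|<1$. Completing the square gives

$$
U=\sum_{j\ne i}\Big[\tfrac12(\varphi_j-x_j)^2-\beta\cos\varphi_j\Big]+\tfrac k2(\varphi_i-u)^2-b_i\cos\varphi_i ,
$$

with $k=1/(1-|w|^2)$. Choosing $x_i$ appropriately makes $u=2\pi c+\sum_{j\neq i} w_j\varphi_j$. Thus $u=2\pi\rho(n)$ when the other coordinates equal $2\pi n_j$.

Let $B_n$ be the box in which $|\varphi_j-2\pi n_j|\le\pi/3$ for all $j$. The potential is strictly convex there. We will use only a compact set of rules. So there is a constant $b_0>k$, independent of $\beta$, such that $\nabla U$ points outward on every face of each box whenever all $b_j\ge b_0$. Each box then holds exactly one critical point, a nondegenerate minimum. We call this minimum *pinned*.

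The path has five steps:

1. Interpolate the couplings and bias from rest to $\rho$, then lower $b_i$ to $b_0$.
2. Lower $b_i$ to zero.
3. Interpolate from $\rho$ to $\rho'$.
4. Raise $b_i$ to $b_0$.
5. Raise $b_i$ to $\beta$, then return to rest.

All minima are pinned in steps 1 and 5. For steps 2–4, divide the stationarity equations with $j\ne i$ by $\beta$ and let $\beta\to\infty$. They are solved by $\varphi_j=2\pi n_j$. The remaining equation is

$$
k\varphi_i+b_i\sin\varphi_i=ku . \tag{3}
$$

In step 3 its solution is $\varphi_i=u$, with positive curvature $k$.

In step 2, translate and reflect so that $n_i=0$ and $0\le u<\pi$. This is possible because $\rho$ fits. The left side of Eq. (3) is negative on $[-\pi,0)$, vanishes at 0, is concave on $[0,\pi]$, and exceeds $ku$ at $\pi$. There is therefore exactly one root in $[-\pi,\pi]$, and the slope there is positive. This root connects the pinned minimum at $b_i=b_0$ to $u$ at $b_i=0$. Step 4 is the same argument with $\rho'$.

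The Jacobian of the limiting equations is triangular and invertible along this compact path. The implicit function theorem in $1/\beta$ continues the branch to all large $\beta$. On that branch the Hessian has a positive $ii$ entry bounded away from zero, bounded off-diagonal entries, and remaining diagonal entries $\beta(1+o(1))$. It is therefore positive definite. ∎

For example, three moves negate bit $i$ and restore $n_0=0$:

$$
n_0:\ 0\to\tfrac14+\tfrac12n_i,\qquad
n_i:\ \tfrac14+\tfrac12n_0\to\tfrac34-\tfrac12n_0,\qquad
n_0:\ \tfrac34-\tfrac12n_i\to0 . \tag{4}
$$

#### 2. Conditional shifts

Let $\ell$ be an affine function of the data labels other than $n_i$. Suppose it has unit gradient and is nonzero on every occupied state. For $\sigma=\pm1$ and small $\epsilon>0$, perform

$$
\begin{aligned}
n_0&:\ 0\ \to\ (1-\epsilon^2)n_i+\sigma(\tfrac12+\epsilon\ell),\\
n_i&:\ (1-\epsilon^2)n_0-\sigma(\tfrac12+\epsilon\ell)\ \to\ (1-\epsilon^2)n_0,\\
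n_0&:\ (1-\epsilon^2)n_i\ \to\ 0 .
\end{aligned}
$$

These are valid rules, since $|w|^2\le1-\epsilon^2+\epsilon^4<1$. For small $\epsilon$, the term $\epsilon\ell$ dominates the $O(\epsilon^2)$ terms and decides the rounding.

The first move sets $n_0=n_i+\sigma$ when $\ell>0$, and $n_0=n_i$ otherwise. The initial rule of the second move undoes this shift, so it fits $n_i$. That move then copies $n_0$ into $n_i$. The third move clears $n_0$. The net effect is to add $\sigma$ to $n_i$ exactly when $\ell>0$.

#### 3. Transpositions

Fix a bit pattern for $(n_3,\dots,n_N)$, and let $\delta$ be the Hamming distance from it. This is an affine function of those bits. For $N=2$, set $\delta=0$.

On labels $n_2\in\{0,1,2\}$, the condition "$n_2\ge1$ and $\delta=0$" is equivalent to $n_2-\frac12-3\delta>0$. The other conditions below have the same form. Apply the following seven shifts, each also conditioned on $\delta=0$. The last four columns track $(n_1n_2)$.

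| Shift | Condition | 00 | 10 | 01 | 11 |
|---|---|---|---|---|---|
| $n_1+1$ | $n_2\ge1$ | 00 | 10 | 11 | 21 |
| $n_2+1$ | $n_1\ge2$ | 00 | 10 | 11 | 22 |
| $n_1+1$ | $n_2\le0$ | 10 | 20 | 11 | 22 |
| $n_1-1$ | $n_2\ge2$ | 10 | 20 | 11 | 12 |
| $n_1-1$ | $n_2\ge2$ | 10 | 20 | 11 | 02 |
| $n_2-1$ | $n_1\le0$ | 10 | 20 | 11 | 01 |
| $n_1-1$ | $n_2\le0$ | 00 | 10 | 11 | 01 |

This exchanges two adjacent vertices of the cube $\{0,1\}^N$ and fixes all others. Relabeling the SQUIDs and conjugating by Eq. (4) gives the transposition along any edge. The cube is connected, so these transpositions generate all permutations. Only finitely many distinct moves occur, so one threshold for $\beta$ serves them all. This proves Result 3. ∎

A Toffoli gate needs at most 21 moves, and these involve only four SQUIDs. A circuit of Toffoli gates therefore runs in a number of moves proportional to its size, with $\beta$ independent of $N$.

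### E. Work and Error

The *local equilibrium* $\nu_D$ in a box $D$ is the Gibbs distribution of position and velocity conditioned on $\varphi\in D$. Its free energy is $\mathcal F_D=-T\ln\int_De^{-U/T}d\varphi$. Input $n$ is prepared in $\nu_{B_n}$ at rest. By reflection symmetry, all memory boxes have the same free energy.

The mean work is

$$
\langle W\rangle=\int\langle\partial_tU\rangle\,dt+\frac\gamma4\sum_j\int\dot\vartheta_j^2\,dt .
$$

The second term is the loss from driving the small loops through their shunts. Below, $H$ is Shannon entropy in nats. "Exponentially small" means $O(e^{-\kappa/T})$ for some $\kappa>0$ independent of $T$.

**Result 4.** *Fix $N\ge2$, $\gamma>0$, and a sufficiently large $\beta$ depending only on $N$. Let $f:\{0,1\}^N\to\{0,1\}^N$ be any map, and let $p$ be any input distribution with full support. For all small $T$, a cyclic protocol on $N+1$ SQUIDs sends each input $n$ to $B_{f(n)}$, with exponentially small error probability and*

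$$
\langle W\rangle=T\,[H(p)-H(f_*p)]+O(T^2). \tag{5}
$$

*Here $f_*p$ is the output distribution. The duration is $O(T^{-4})$ if $f$ is a permutation, and $e^{O(1/T)}$ in general.*

The leading term in Eq. (5) is the generalized Landauer bound [14], so it cannot be lowered.

#### 1. Slow driving

A *trap* is a box $D$ together with a smooth function $\tilde U$ on $\mathbb R^d$ that has three properties:

- $\tilde U=U$ on $D$, and the Hessian of $\tilde U$ is bounded.
- $\tilde U$ is a uniformly convex function plus a function of oscillation at most $r$.
- $\tilde U\ge\min\tilde U+\Delta$ outside a compact subset of the interior of $D$, where $\Delta>r$.

Every nondegenerate minimum has a trap with $r=0$. To construct it, keep the quadratic Taylor polynomial and cut off the remainder at a small radius. A pinned box is also a trap with $r=0$: extend each cosine term convexly outside its interval.

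A trap persists under small changes of the controls. One adds the change in $U$, multiplied by a compactly supported cutoff equal to one on $D$, to the convex part. A compact path that has traps at every point therefore splits into finitely many segments, each with fixed $D$ and $r$ and with bounded $\partial_s\tilde U$. Two traps with $r=0$ around the same minimum have exponentially close local equilibria and free energies.

**Driving lemma.** *Divide such a segment into $M=\lceil T^{-3}\rceil$ equal steps. Let each step be a smooth ramp of unit duration followed by a hold of duration $T^{-1}e^{r/T}$. If the initial distribution is $\nu_D$, the final one is exponentially close in total variation to the final $\nu_D$, and the mean work is the change in $\mathcal F_D$ plus $O(T^2)$.*

*Proof.* Let $\mu_t$ be the Gibbs distribution of $\tilde U$ at time $t$. The Hessian bound and the depth $\Delta$ give it mass $O(T^{-d/2}e^{-\Delta/T})$ outside the compact set in the definition of a trap. In particular, it is exponentially close to $\nu_D$.

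Consider first one idealized step, which evolves in $\tilde U$ and starts exactly in equilibrium. Write its distribution as $h_t\mu_t$. The Fokker–Planck equation becomes

$$
\partial_th=\mathcal A_th+T^{-1}\big(\partial_t\tilde U-\langle\partial_t\tilde U\rangle_{\mu_t}\big)h ,
$$

where $\mathcal A_t$ is the Langevin generator with velocities reversed. The maximum principle gives $|\ln h|=O(1/(MT))$ throughout the step. The mean work of the ramp is therefore its free energy change plus $O(1/(M^2T))$. Summed over all steps, this error is $O(T^2)$. The small-loop loss totals $O(1/M)$.

For the hold, rescale position and velocity by $\sqrt T$. This sets the temperature to one and leaves the Hessian unchanged. The Bakry–Émery criterion and the Holley–Stroock perturbation bound [16] give a Poincaré inequality, $m\,\mathrm{Var}(\psi)\le\langle|\nabla\psi|^2\rangle$, with $m=m_0e^{-r/T}$ and $m_0>0$ independent of $T$.

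We now use Theorem 1 of Ref. [17]. It applies to a potential with this Poincaré inequality, quadratic growth, and a bounded Hessian that is at least $-K_0$. It states that $\|h-1\|_{L^2(\mu)}$ decays, up to a universal prefactor, at the rate

$$
\frac{m\gamma}{C(\sqrt m+\sqrt{K_0}+\gamma)^2},
$$

with $C$ universal. This rate is at least a constant times $e^{-r/T}$. Each hold thus ends exponentially close to equilibrium.

To leave $D$ from its interior region, a trajectory must cross a shell of fixed thickness on which $\tilde U\ge\min\tilde U+\Delta$. The integral $\int|\dot\varphi|\,\mathbf 1_{\rm shell}\,dt$ must then be at least that thickness. Since $h\le2$ for small $T$, Markov's inequality bounds the exit probability per step by

$$
O\big(T^{-1-d/2}e^{-(\Delta-r)/T}\big).
$$

The dynamics in $U$ and $\tilde U$ agree inside $D$, and $M$ is polynomial in $1/T$. We can therefore couple the true trajectory to a sequence of idealized steps so that they agree outside an event of exponentially small probability.

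It remains to bound the work on that event. For small $\varepsilon>0$, put

$$
\mathcal E=\tfrac12|\dot\varphi|^2+\tfrac12\varphi^{\mathsf T}K\varphi+\varepsilon\,\varphi\cdot\dot\varphi+\tfrac12\varepsilon\gamma|\varphi|^2 .
$$

The force differs from $-K\varphi$ by a bounded amount, and $\dot K=O(1/M)$. Itô's formula then gives $d\langle\mathcal E^2\rangle/dt\le-c_1\langle\mathcal E^2\rangle+c_2$ with positive constants. So $\langle|\varphi|^4\rangle$ is bounded uniformly in time. The control path has finite length, so $\int\partial_tU\,dt$ has a bounded second moment. By Cauchy–Schwarz, the exceptional event contributes exponentially little work. ∎

An exponentially small error in the initial distribution can be absorbed into the same event, so segments can be concatenated. Apply the lemma with $r=0$ to the paths of Result 3, using a common subdivision for all inputs. The free energy changes sum to zero. This proves Result 4 for permutations.

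#### 2. Controlled erasure

We next merge two memory states that differ only in $n_1$, with probabilities $p_0,p_1>0$. Let $\delta$ now be the Hamming distance of $(n_2,\dots,n_N)$ from their common pattern. For small $\epsilon$, first perform the move

$$
n_0:\ 0\to\tfrac12+\epsilon\big(Nn_1+\delta-N-\tfrac12\big). \tag{6}
$$

This copies $n_1$ into $n_0$ when $\delta\ge1$, and leaves $n_0=0$ on the selected pair.

Keeping all states pinned, bring SQUID 1 to $b_1=b_0$ and apply the rule

$$
\rho_s=\tfrac12+\epsilon(Nn_0-\delta+s). \tag{7}
$$

Choose $\epsilon$ so that $|w|<1$ and $|\rho_s-\frac12|\le\frac14$. Sweep $s$ from $\frac12$ down to $-\frac12$. For every state with $\delta\ge1$, the rule fits throughout. For the selected pair, the favored label changes from 1 to 0.

For each occupied value of the labels other than $n_1$, define a *wide trap*. Restrict the other coordinates to their pinned intervals, and allow $|\varphi_1-\pi|\le A$. Extend the other cosine terms convexly, and treat $-b_0\cos\varphi_1$ as the bounded part. Then $r=2b_0$.

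Near and beyond the boundary of this box, $\tilde U-\min\tilde U$ is at least $\min(c_3\beta,c_4A^2)-O(1)$. The constants are positive and independent of $A$ and $\beta$. Thus $\Delta>r$ for large $A$ and $\beta$.

As $\beta\to\infty$, the global minimizers of a wide trap approach those of

$$
\tfrac k2(\varphi_1-2\pi\rho_s)^2-b_0\cos\varphi_1 .
$$

Reflection about the cell boundaries shows that these lie in a closed cell containing $2\pi\rho_s$. By the root count for Eq. (3), they are the pinned minima. When $\rho_s=\frac12$ there is one additional root, $\varphi_1=\pi$, but it is a maximum because $b_0>k$.

By compactness in $s$, the following statements hold for large $\beta$, up to exponentially small corrections.

- For a state with $\delta\ge1$, equilibrium in the wide trap equals equilibrium in its pinned box.
- For the selected pair, it is a mixture of the two pinned equilibria, with weights proportional to $e^{-\mathcal F_0/T}$ and $e^{-\mathcal F_1/T}$. Here $\mathcal F_0$ and $\mathcal F_1$ are the free energies of the two boxes.

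During the sweep, the weight of label 1 goes from exponentially near one to exponentially near zero. At some value $s_T$ it equals $q=p_1/(p_0+p_1)$.

Drive up to $s_T$ using the pinned traps and short holds. At $s_T$, the actual mixture matches equilibrium in the wide trap. Complete the sweep using the wide traps and long holds. The selected pair ends with $n_1=0$, and every other state is unchanged. Now $n_0=n_1$ on all states. Return to rest, and clear $n_0$ by the move $\frac14+\frac12n_1\to0$.

All free energy changes cancel except for the change of traps at $s_T$. There

$$
\mathcal F_{\rm wide}=\mathcal F_1+T\ln q=\mathcal F_0+T\ln(1-q),
$$

up to exponentially small terms. The driving lemma gives

$$
\begin{aligned}
\langle W\rangle&=(p_0+p_1)\big[(1-q)\mathcal F_0+q\mathcal F_1-\mathcal F_{\rm wide}\big]+O(T^2)\\
&=-T(p_0+p_1)\big[q\ln q+(1-q)\ln(1-q)\big]+O(T^2).
\end{aligned}
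$$

The leading term is exactly $T$ times the entropy lost in the merger.

#### 3. Arbitrary maps

Whenever two occupied states are destined for the same output, permute them onto an edge in the $n_1$ direction and merge them. After at most $2^N-1$ mergers, a final permutation completes $f$. The entropy losses sum to $H(p)-H(f_*p)$. The total error probability is exponentially small. Because $p$ has full support, so is the error for each input. This proves Result 4. ∎

## IV. Example Device Designs

Both examples add one SQUID to the pair in Ref. [1]. We write $(X,Y,Z)=(n_1,n_2,n_0)$.

### A. CNOT

The conditional shifts above use coupling coefficients close to one. A direct design needs much less. Each row below is one move. The last four columns track $(XYZ)$.

| SQUID | Initial rule | Final rule | 000 | 100 | 010 | 110 |
|---|---|---|---|---|---|---|
| $Z$ | $0$ | $0.4+0.6X+0.6Y$ | 000 | 101 | 011 | 112 |
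| $X$ | $0.4+0.2(Z-Y)$ | $0.4+0.2(Z-2Y)$ | 000 | 101 | 011 | 012 |
| $Y$ | $0.4+0.2(Z-X)$ | $0.4+0.7X+0.5Z$ | 000 | 121 | 011 | 012 |
| $X$ | $0.2+0.2Y$ | $0.2+0.2Z$ | 000 | 021 | 011 | 112 |
| $Z$ | $0.4+0.7X+0.5Y$ | $0.4+0.2(Y-X)$ | 000 | 021 | 011 | 110 |
| $X$ | $0.4+0.2(Y-2Z)$ | $0.4+0.2(Y-Z)$ | 000 | 121 | 011 | 110 |
| $Y$ | $0.4+0.6X+0.6Z$ | $0.4+0.2Z$ | 000 | 111 | 011 | 100 |
| $Z$ | $0.4+0.2Y$ | $0$ | 000 | 110 | 010 | 100 |

Every rule lies within 0.4 of the label it must fit, and no coupling coefficient exceeds 0.7. The result is $(X,Y)\mapsto(X,X\oplus Y)$. By Result 2, two SQUIDs cannot perform this gate adiabatically, so three is the minimum.

### B. NAND

Reference [8] studies the map $(X,Y)\mapsto(\mathrm{NAND}(X,Y),Y)$. With uniform inputs, its Landauer cost is $\frac12\ln2\approx0.347$ in units of the thermal energy. The simulated momentum protocol in that work costs about 16 in the same units.

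With three SQUIDs, Eq. (6) with $\delta=Y$ loads $Z=X\wedge Y$. The sweep in Eq. (7) then merges 10 into 00. Clearing $Z$ and applying Eq. (4) to $X$ completes the gate, with

$$
\langle W\rangle=\tfrac12T\ln2+O(T^2).
$$

Only the labels 0 and 1 occur. Each nonconstant rule can therefore be contracted toward $\frac12$. Arbitrarily weak couplings suffice, provided $\beta$ is large enough. This protocol is slow, whereas that of Ref. [8] is designed for speed.

## V. Conclusion

We determined the adiabatic gates of inductively coupled SQUIDs that store one bit each. They form the trivial group with no auxiliary SQUID, and the full symmetric group with one. The enlarged circuit evaluates every Boolean map at Landauer's bound in the low-temperature limit.

The constructions assume ideal tunable couplers and large $\beta$, and they do not count the cost of generating the control signals. We have not optimized $\beta$ or the duration. The impossibility result concerns protocols that follow minima. It does not exclude momentum-driven or thermally activated gates on $N$ SQUIDs, and the least work those gates require remains open.
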